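\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{lmodern}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\Pr}[1]{\mathbf{Pr}\left[#1\right]}
\newcommand{\Ex}[1]{\mathbf{E}\left[#1\right]}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks

\title{The Submodular Secretary Problem:\\ The Exact Competitive Ratio for Every Large Cardinality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the secretary problem with a monotone submodular objective and a cardinality constraint. Items arrive in random order, each one has to be accepted or rejected on the spot, and at most $k$ may be accepted. Kesselheim and T\"onnis gave an algorithm whose competitive ratio tends to $1/e$. Abdi, Banihashem, Hajiaghayi, and Mittal recently achieved $1-1/e-O(\log k/\sqrt k)$ and showed that no algorithm exceeds $1-(1-1/k)^k$.

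We close the remaining gap for every $k$ above an absolute constant: the optimal competitive ratio is exactly $1-(1-1/k)^k$. That is, an online algorithm matches the guarantee of the offline greedy algorithm, with no error term in $k$ or in the length of the sequence. In particular, the optimal ratio approaches $1-1/e$ from above. Our algorithm makes at most two value queries per item.
\end{abstract}

\section{Introduction}

In a secretary problem, items are shown to an algorithm one at a time in uniformly random order, and each decision to accept or reject is final. The \emph{submodular secretary problem} of Bateni et al.~\cite{BHZ} and Gupta et al.~\cite{GRST} allows up to $k$ out of $n$ items to be accepted. The accepted set is evaluated by a nonnegative monotone submodular function\footnote{We write $v(j\mid S)=v(S\cup\{j\})-v(S)$. The function $v$ is monotone and submodular if $v(j\mid S)\ge v(j\mid T)\ge0$ for all $S\subseteq T$ and all items $j$.} $v$. The algorithm knows $n$ and $k$, and it can evaluate $v$ on sets of items that have arrived. We call it $c$-competitive if its output $\ALG$ satisfies $\Ex{v(\ALG)}\ge c\cdot v(\OPT)$ on every instance, where $\OPT$ is a best set of at most $k$ items.

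The natural benchmark is the offline greedy algorithm, which guarantees $1-(1-1/k)^k$~\cite{NWF}. One would expect an online algorithm to fall short of it by at least a lower-order term. It needs time to learn the scale of the values, and the number of good items that are still to come fluctuates. For linear objectives, these effects cost a $\Theta(1/\sqrt k)$ fraction of the offline value~\cite{Kleinberg}. In this paper, we show that for submodular objectives and large $k$ they cost nothing in the worst-case ratio.

\subsection{Our Contribution}

We present an algorithm that is $\bigl(1-(1-1/k)^k\bigr)$-competitive for all $n\ge k\ge k_0$, where $k_0$ is an absolute constant (Theorem~\ref{thm:main}). It needs no offline subroutine and makes at most $2n+1$ value queries. By the upper bound of Abdi et al.~\cite{ABHM}, which we reprove as Theorem~\ref{thm:upper}, this ratio is optimal for each such $k$, even among algorithms with unlimited computation. Previously, it was not known whether the ratio $1-1/e$ can be reached for any finite $k$.

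An exact bound leaves no room for error terms, not even exponentially small ones. Every loss has to be paid for by a surplus on the same instance. Three ideas make this possible.

First, we select all but about $\sqrt k$ items with a posted price whose pace is slow, then fast, and then slow again. The fast stretch frees a constant fraction of the time horizon. We show that this phase beats the greedy bound by an amount proportional to its \emph{deviation} from a tight run of the greedy algorithm.

Second, we use the value collected so far as an estimate of $v(\OPT)$. Its error is bounded by the same deviation and is therefore already paid for. The remaining items are selected in descending auctions that slow down near the estimate. Their losses are proportional to the probability of accepting an item of $\OPT$, and such an item creates a surplus in all later auctions.

Third, the last auction has no later auction to pay for it. We therefore let the second-to-last auction occasionally refuse its winner and rehearse the last one. If the last auction would have had to wait, the rehearsal has a corresponding chance of finding an item of $\OPT$.

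We have not optimized constants, and the $k_0$ given by our proof is very large. Some restriction on $k$ is necessary, since the optimal ratio for $k=1$ is $1/e$. We do not determine the optimal ratio for $2\le k<k_0$.

\subsection{Related Work}

The first constant competitive ratios are due to Bateni et al.~\cite{BHZ} and Gupta et al.~\cite{GRST}. Feldman et al.~\cite{FNS} achieved $0.170$, using the continuous arrival times that we also adopt. Kesselheim and T\"onnis~\cite{KT} run an offline $\alpha$-approximation on every prefix of the input. Their ratio is $\frac{\alpha}{e}\bigl(1-\frac{\sqrt{k-1}}{(k+1)\sqrt{2\pi}}\bigr)$ as $n\to\infty$, and with the greedy algorithm as the subroutine they reach $0.275$ for large $k$. Ratios arbitrarily close to $1-1/e$ were first obtained in relaxed models, with a shortlist by Agrawal et al.~\cite{ASS} and, with less memory, for random-order streams by Liu et al.~\cite{LRVZ}.

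The closest work is that of Abdi et al.~\cite{ABHM}. They achieve $1-1/e-O(\log k/\sqrt k)$ with $4n+1$ queries and at least $1/e$ for every $k$, and they prove the upper bound $1-(1-1/k)^k$. This determines the limit of the optimal ratio as $k\to\infty$. They also treat non-monotone objectives, which we do not. Two ingredients of our proof appear in their paper. One is a price that decays exponentially in time and is multiplied by a fixed factor at each acceptance. The other is the comparison with a run from which one item is deleted (our Lemma~\ref{lem:hit}). The three ideas above are what we add.

\section{Submodular Secretary Problem}

Let $U$ be the set of items, $|U|=n\ge k$. By subtracting a constant, we may assume $v(\emptyset)=0$. The algorithm draws $n$ independent uniform numbers from $[0,1]$ and assigns them to the arrivals in increasing order. The arrival times $t_j$, $j\in U$, are then independent and uniform. We use the parameters
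\begin{gather*}
\delta=10^{-5},\qquad \epsilon=\delta^6,\qquad q=1-\tfrac1k,\qquad r=\lceil\sqrt k\,\rceil,\qquad K=k-r,\\
\beta=k^{-4/5},\qquad \ell=\epsilon/r,\qquad \rho=(\ell/\epsilon)^7=r^{-7},\qquad s_0=640/k .
\end{gather*}
Throughout this section, $k$ is sufficiently large. The notation $O(\cdot)$ and $\Omega(\cdot)$ hides absolute constants only, and $x^+=\max\{x,0\}$.

The \emph{price phase}, Algorithm~\ref{alg:price}, accepts up to $K$ items. Let $t^*$ be the time of its first acceptance, or $\infty$ if there is none. Let $I_1,I_2,I_3$ be the three consecutive intervals of length $\delta^2$ that follow $t^*$. The pace $\lambda$ of the price is given by
\[
\mu(t)=\begin{cases}\delta^4&\text{if } t\le t^*+3\delta^2,\\ \epsilon&\text{otherwise,}\end{cases}
\qquad\qquad
\lambda(t)=\begin{cases}1+\delta^3&\text{if } t\in I_2,\\ 1-2\mu(t)&\text{otherwise.}\end{cases}
\]

\begin{algorithm}[ht]
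\caption{Price phase}\label{alg:price}
Reject the items arriving in $[0,\epsilon]$ and let $z$ be their largest singleton value ($0$ if none)\;
At time $\epsilon$, set $S:=\emptyset$ and $p:=k^3z$\;
\While{$|S|<K$ and $t<\min\{t^*+1-6\epsilon,\ 1-4\epsilon\}$}{
  Let the price decay according to $dp/dt=-\beta k\lambda(t)\,p$\;
  \If{an item $j$ with $v(j\mid S)>p$ arrives}{
    Add $j$ to $S$ and set $p:=e^{\beta}p$\;
  }
}
\end{algorithm}

The \emph{auction phase}, Algorithm~\ref{alg:auction}, starts at time $1-4\epsilon$. It consists of $r$ auctions, numbered $K+1,\dots,k$, which are held in consecutive time windows. A window has length $2h$, where $h=\epsilon$ for auction $k$ and $h=\ell$ for the others. All windows end by time $1$. A moment in a window is described by its \emph{position} $s\in[-h,h]$ relative to the center. The \emph{bid} of item $j$ for a set $T$ is
\[
b_T(j)=v(T)+k\,v(j\mid T).
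\]

\begin{algorithm}[ht]
\caption{Auction phase}\label{alg:auction}
Set $\hat v:=v(S)/(1-q^K)$ and $\tau_h(s):=\hat v\cdot\bigl(1-(s/h)^7\bigr)$\;
\For{$i=K+1,\dots,k$}{
  Start auction $i$ without a witness\;
  \For{each item $j$ arriving in its window, at position $s$}{
    Item $j$ \emph{wins} if $b_S(j)>\tau_h(s)$ and, in case there is a witness $x$ and $s\le s_0$, also $b_{S\cup\{x\}}(j)>\tau_\epsilon(s)$\;
    \If{$j$ wins}{
      \eIf{$i=k-1$ and a fresh coin with heads probability $\rho$ shows heads}{
        \emph{Refuse} $j$ and make it the witness, replacing any earlier one\;
      }{
        Add $j$ to $S$ and end auction $i$\;
      }
    }
  }
}
\end{algorithm}

All other items are rejected, so at most $K+r=k$ items are accepted. Apart from $v(\emptyset)$, at most two new values of $v$ are needed per item.

\begin{theorem}\label{thm:main}
There is an absolute constant $k_0$ such that, for all $n\ge k\ge k_0$, Algorithm~\ref{alg:price} followed by Algorithm~\ref{alg:auction} is $\bigl(1-(1-\frac1k)^k\bigr)$-competitive for the submodular secretary problem.
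\end{theorem}

\subsection{Analysis Technique}

The algorithm is invariant under scaling of $v$, and the case $v(\OPT)=0$ is trivial. So we assume $v(\OPT)=1$ and $|\OPT|=k$, and we write $\gap(S)=1-v(S)$. Consider sets $\emptyset=S_0\subseteq S_1\subseteq\cdots$ with gains $m_i=v(S_i)-v(S_{i-1})$. Induction on $a$ gives
\begin{equation}\label{eq:greedy}
v(S_a)-(1-q^a)=\sum_{i=1}^a q^{a-i}\Bigl(m_i-\frac{\gap(S_{i-1})}{k}\Bigr).
\end{equation}
We have to show that the right-hand side has nonnegative expectation for $a=k$.

Most of the analysis concerns an \emph{ideal run}, which differs from the algorithm in three ways:
\begin{enumerate}
\item The price at time $\epsilon$ is $k$, regardless of $z$.
\item The time $t^*$ is replaced by $\min\{t^*,3\epsilon/2\}$.
\item Items of $\OPT$ are never refused, whatever the coin shows.
\end{enumerate}
We return to the actual algorithm in Section~\ref{sec:proof}. Until then, all statements refer to the ideal run.

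An item is \emph{hit} if it is accepted or refused. The \emph{history} is the list of hits with their times and coins. An item is \emph{eligible} at time $t$ if it has not been hit before $t$ and would be hit if it arrived at $t$. This notion applies to all items, including those that have already passed without being hit. In the ideal run, eligibility at time $t$ is determined by the history before $t$. Let $L_j(t)$ be the total time before $t$ during which $j$ was eligible.

\begin{lemma}\label{lem:hit}
Let $\phi(t)\ge0$ be determined by the history before $t$. For every item $j$,
\[
\Ex{\phi(t_j)\,\one\{j\text{ is hit}\}}=\Ex{\int_0^1\frac{\phi(t)\,\one\{j\text{ is eligible at }t\}}{1-L_j(t)}\,dt}.
\]
Furthermore, given the history up to a hit at time $t$, the arrival times of the items not yet hit are independent, and each has constant density on $(t,1]$.
\end{lemma}

\begin{proof}
Fix the coins and all arrival times other than $t_j$, and consider the run without $j$. Let $A$ be the set of times at which $j$ would be eligible in this run, and let $\phi^-$ be the value of $\phi$ in it. Item $j$ is hit if and only if $t_j\in A$, and until then the two runs have the same history. So the left-hand side is $\int_A\phi^-(t)\,dt$. At a time $t\notin A$, item $j$ is not eligible. At a time $t\in A$, it is eligible with probability $1-|A\cap[0,t]|$, and in this case $L_j(t)=|A\cap[0,t]|$ and $\phi(t)=\phi^-(t)$. So the right-hand side has the same value.

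A given history occurs if and only if the listed hits have the listed times and coins, and every other item avoids the times up to $t$ at which this history makes it eligible. These are separate conditions on the individual items, and for items not yet hit they do not restrict $(t,1]$. This proves the second statement.
\end{proof}

Thus an eligible item is hit at rate at least $1+L_j(t)\ge1$. As $\phi$ may contain the indicator of an earlier event, this remains true when we condition on the history before an auction.

\subsection{Analysis of the Price Phase}

Each acceptance in the price phase is a \emph{step}. If the phase ends with fewer than $K$ steps, we append \emph{dummy steps} at its end until there are $K$. A dummy step adds no item but multiplies the price by $e^\beta$. With $N(t)$ denoting the number of steps so far,
\[
p(t)=k\exp\Bigl(\beta N(t)-\beta k\int_\epsilon^t\lambda\Bigr).
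\]
Items are accepted only at prices below $1$. Hence $p(t)\le k$ and $N(t)\le k\int_\epsilon^t\lambda$ during the phase. In particular, there are at most $3\delta^2k$ steps until the end of $I_2$ and at most $4\delta^2k$ until the end of $I_3$, so the phase lasts beyond $I_3$. At the deadline $t^*+1-6\epsilon$, we have $\int\lambda\ge1+\delta^5-12\epsilon\ge1+\delta^5/2$. Therefore all dummy steps take place at prices below $k^{-3}$. This is the purpose of the fast interval $I_2$.

We distribute the gap among the items of $\OPT=\{o_1,\dots,o_k\}$. The function $\bar v=\min\{v,1\}$ is monotone and submodular. For the current set $S$, define the \emph{share} of $o_a$ by
\[
g_{o_a}=\bar v\bigl(o_a\mid S\cup\{o_1,\dots,o_{a-1}\}\bigr).
\]
The shares sum to $\gap(S)$, never increase, and satisfy $0\le g_o\le v(o\mid S)$. So $o$ is eligible whenever $g_o>p$, and $g_o=0$ once $o$ is accepted.

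Let $S_i$ be the set after step $i$ and let $\theta_i$ be the price just before it. The \emph{overshoot} is $u_i=m_i-\theta_i$, or $u_i=0$ for a dummy step. Using the shares just before step $i$, put
\[
X_i=\sum_{o\in\OPT}(g_o-\theta_i)^+,\qquad Y_i=\sum_{o\in\OPT}(\theta_i-g_o)^+,\qquad w_i=q^{K-i}\in[\tfrac13,1].
\]
Then $\gap(S_{i-1})=k\theta_i+X_i-Y_i$, which implies $\theta_i\le(1+Y_i)/k$. By \eqref{eq:greedy}, the surplus $Z=v(S_K)-(1-q^K)$ of the phase is
\begin{equation}\label{eq:Z}
Z=\sum_{i=1}^K w_i\Bigl(u_i+\frac{Y_i-X_i}{k}\Bigr)-\sum_{i\text{ dummy}}w_i\theta_i .
\end{equation}
We compare it with the \emph{deviation}
\[
D=\sum_{i=1}^K\Bigl(u_i+\frac{X_i+Y_i}{k}\Bigr).
\]

\begin{proposition}\label{prop:price}
$\Ex{Z}\ge\frac{\epsilon}{8}\Ex{D}-O(k^{-31/20})\,\Pr{S_K\cap\OPT\ne\emptyset}$.
\end{proposition}

The proof uses three lemmas. Lemma~\ref{lem:D} lists quantities that are controlled by $D$. Lemma~\ref{lem:potential} turns the losses $X_i$ into an integral over time, which the overshoots pay for outside $I_2$. Lemma~\ref{lem:fast} deals with $I_2$.

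Let $J=|S_K\cap\OPT|$. Call an item $j$ \emph{large} if $v(\{j\})\ge k^{-2}$, and let $R\ge1$ be the number of large items.

\begin{lemma}\label{lem:D}
The deviation has the following properties.
\begin{enumerate}
\item[(a)] If $\gap(S_K)\le\frac14$, then $D\ge\frac1{12}$.
\item[(b)] $\sum_{i\text{ dummy}}\theta_i\le5D/k$, and hence $|Z|\le2D$.
\item[(c)] $J(J-1)\le12k^2D$.
\item[(d)] $\Ex{D}\ge1/(2k^2R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), we have $D\ge Z=q^K-\gap(S_K)\ge\frac13-\frac14$. The dummy prices sum to at most $k^{-2}$ and $J\le k$, so (b) and (c) hold in this case as well. Now suppose $\gap(S_K)>\frac14$. A dummy step has $X_i\ge\frac14-k^{-2}\ge\frac15$, which gives (b). If $a$ items of $\OPT$ have been accepted before step $i$, then
\[
X_i+Y_i\ge\bigl(\gap(S_{i-1})-k\theta_i\bigr)^++a\theta_i\ge\frac ak\,\gap(S_{i-1})\ge\frac a{4k}.
\]
Summing over the steps that accept items of $\OPT$ gives (c).

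For (d), consider the curve that the price follows as long as nothing is accepted. With probability at least $\frac12$, no large item $j$ arrives within time $1/(2R)$ after this curve passes $v(\{j\})$. Assume this event. If $\theta_1\ge k^{-2}$, the first step accepts a large item, and $u_1\ge\theta_1(e^{\beta k/(4R)}-1)\ge1/(k^2R)$. Otherwise, $X_1\ge\frac12$. In both cases, $D\ge1/(k^2R)$.
\end{proof}

For a time $t$ in the price phase, let $w(t)$ be the weight of the next step, and let
\[
X(t)=\sum_{o\in\OPT}(g_o-p(t))^+,\qquad C(t)=|\{o\in\OPT: g_o>p(t)\}|.
\]
Time integrals without limits range over the price phase. Let $\tilde\lambda=1+4\delta^3$ on $I_2$ and $\tilde\lambda=\lambda$ elsewhere.

\begin{lemma}\label{lem:potential}
$\displaystyle \Ex{\frac1k\sum_{i=1}^Kw_iX_i}\le\Ex{\int\tilde\lambda\,w\,(X+\beta pC)\,dt}+\frac{\Ex{D}}{k}$.
\end{lemma}

\begin{proof}
Let $\kappa=-\ln(q)/\beta$. A step multiplies $w$ by $1/q$ and $p$ by $e^\beta$, so it leaves $wp^{-\kappa}$ unchanged. Fix $o\in\OPT$ and write $g=g_o$. If $g>p$, define
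\[
\psi=g-(1-\beta)p,\qquad \Psi=\frac w\beta\int_p^g\Bigl(\frac yp\Bigr)^{\kappa}\bigl(g-(1-\beta)y\bigr)\frac{dy}y .
\]
Otherwise, let $\psi=\Psi=0$. The potential $\Psi$ starts at $0$ and stays nonnegative. So its total decrease at steps is at most its total growth between steps.

Consider a step $i$ with $g>\theta_i$ that does not accept $o$, and let $\theta'=\min\{g,e^\beta\theta_i\}$. A decrease of $g$ can only lower $\Psi$. Therefore $\Psi$ drops by at least
\[
\frac{w_i}\beta\int_{\theta_i}^{\theta'}\Bigl(\frac{g-y}{y}+\beta\Bigr)dy\ \ge\ w_i(g-\theta')+w_i(\theta'-\theta_i)=w_i(g-\theta_i).
\]
Here we used that $g=\theta'$ or $\ln(\theta'/\theta_i)=\beta$. If step $i$ accepts $o$, we instead use $w_i(g-\theta_i)^+\le u_i$. Such a step removes the entire potential. By Lemma~\ref{lem:hit}, the expected amount removed in this way is at least $\Ex{\int\Psi\,dt}$.

Between steps, we have $d\Psi/dt=k\lambda w\psi+\lambda'\Psi$, where $\lambda'=\kappa\beta k\lambda=(1+O(1/k))\lambda$. Altogether,
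\begin{equation}\label{eq:pot}
\Ex{\sum_iw_i(g-\theta_i)^+}\le\Ex{\int\bigl(k\lambda w\psi+(\lambda'-1)\Psi\bigr)dt}+\Ex{\sum_{i\text{ accepts }o}u_i}.
\end{equation}
We have $\lambda'\le1$ outside $I_2$ and $\lambda'-1\le\frac32\delta^3$ on $I_2$. Moreover, $(g/p)^\kappa\le(k/p)^\kappa\le\exp(\int\lambda')\le3$ and $\kappa\beta\ge1/k$. This gives
\[
\Psi\le\frac{w\psi}{\kappa\beta}\bigl((g/p)^\kappa-1\bigr)\le2kw\psi .
\]
So the integrand in \eqref{eq:pot} is at most $k\tilde\lambda w\psi$. It remains to sum over $o$ and divide by $k$.
\end{proof}

Let $\mu_i$ be the value of $\mu$ at step $i$. We pay for the fast interval from the reserve
\[
Q=\sum_{i=1}^K\Bigl(\mu_iu_i+\frac{Y_i+\epsilon X_i}{k}\Bigr)+\mathcal L,\qquad\text{where}\quad
\mathcal L=\int\sum_{o\in\OPT}L_o(t)\,(g_o-p)^+\,dt .
\]
Note that $Q\ge\epsilon D$.

\begin{lemma}\label{lem:fast}
$\Ex{\int_{I_2}X\,dt}\le400\,\delta^{-2}\,\Ex{Q}$.
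\end{lemma}

\begin{proof}
We start with an observation. Let $y\ge1/(4k)$ and $I\in\{I_1,I_3\}$.
\begin{quote}
$(*)$ If $p>y$ during at least half of $I$, then at least $\delta^2k/4$ steps in $I$ have $\theta_i\ge y/2$.
\end{quote}
Indeed, $(\ln(p/y))^+$ is at most $\ln(4k^2)$, and it decays by at least $0.4\beta k\delta^2$ in total during $I$. It rises only at steps with $e^\beta\theta_i>y$, by at most $\beta$ each time. As $\beta k=k^{1/5}$, the observation follows.

We split $X(t)=X^{\mathrm h}(t)+X^{\mathrm l}(t)$ into the contributions of the shares above $4/k$ and of the remaining shares.

\emph{Shares above $4/k$.} Suppose $p>4/k$ during at least half of $I_1$. By $(*)$, there are $\delta^2k/4$ steps with $Y_i\ge k\theta_i-1\ge1$. As $X\le1$, we get $\int_{I_2}X^{\mathrm h}\,dt\le\delta^2\le4Q$. Otherwise, every $o$ with $g_o>4/k$ at a time $t\in I_2$ was eligible during half of $I_1$, because shares never increase. Then $L_o(t)\ge\delta^2/2$. In both cases, $\int_{I_2}X^{\mathrm h}\,dt\le2\delta^{-2}Q$.

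\emph{Remaining shares.} Let $J_2\le3\delta^2k$ be the number of items of $\OPT$ accepted during $I_2$. We have $X^{\mathrm l}\le4C/k$, so Lemma~\ref{lem:hit} gives $\Ex{\int_{I_2}X^{\mathrm l}\,dt}\le4\Ex{J_2}/k$. It now suffices to show that $J_2/k\le96\delta^{-2}Q$ always holds. This is true in particular whenever $Q\ge\delta^4/32$. We distinguish three cases.

First, suppose $p>1/(4k)$ during at least half of $I_3$. By $(*)$, there are $\delta^2k/4$ steps in $I_3$ with $Y_i\ge J_2\theta_i\ge J_2/(8k)$. Hence $Q\ge\delta^2J_2/(32k)$.

Second, suppose $p\le1/(4k)$ during at least half of $I_3$, and the gap at the end of $I_3$ is at least $\frac12$. The shares $g^*_o$ at that moment satisfy $\sum_o(g_o^*-\frac1{4k})^+\ge\frac14$. Every item that contributes to this sum is eligible at all times in $I_3$ with $p\le1/(4k)$. Hence $Q\ge\mathcal L\ge\frac14\int_0^{\delta^2/2}y\,dy=\delta^4/32$.

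Third, suppose the gap at the end of $I_3$ is below $\frac12$. There are at most $4\delta^2k$ steps until then, and each has $m_i\le u_i+(1+Y_i)/k$. So the sum of $u_i+Y_i/k$ over these steps is at least $\frac12-4\delta^2\ge\frac14$. They all have $\mu_i=\delta^4$, and hence $Q\ge\delta^4/4$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:price}]
Accepting $o\in\OPT$ yields an overshoot of at least $(g_o-p)^+$. By Lemma~\ref{lem:hit} and $(1-\mu)w\ge\frac16$,
\[
\Ex{\sum_i(1-\mu_i)w_iu_i}\ge\Ex{\int(1-\mu)\,wX\,dt}+\frac16\Ex{\mathcal L}.
\]
In \eqref{eq:Z}, we write $u_i=\mu_iu_i+(1-\mu_i)u_i$ and $-X_i=\epsilon X_i-(1+\epsilon)X_i$. With Lemmas~\ref{lem:D}(b) and~\ref{lem:potential}, this gives
\[
\Ex{Z}\ge\frac{\Ex{Q}}6+\Ex{\int\bigl(1-\mu-(1+\epsilon)\tilde\lambda\bigr)wX\,dt}-3\beta\,\Ex{\int pC\,dt}-\frac{7\Ex{D}}k .
\]
The factor $1-\mu-(1+\epsilon)\tilde\lambda$ is nonnegative outside $I_2$ and at least $-5\delta^3$ on $I_2$. By Lemma~\ref{lem:fast}, the first two terms sum to at least $(\frac16-2000\delta)\Ex{Q}\ge\frac\epsilon7\Ex{D}$.

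For the third term, Lemma~\ref{lem:hit} and $\theta_i\le(1+Y_i)/k$ give
\[
\Ex{\int pC\,dt}\le\Ex{\sum_{i\text{ accepts an item of }\OPT}\theta_i}\le\Ex{J/k+D}.
\]
Finally, by Lemma~\ref{lem:D}(c) and the inequality of arithmetic and geometric means,
\[
\frac{3\beta J}k\le\one\{J\ge1\}\Bigl(\frac{3\beta}k+3\beta\sqrt{12D}\Bigr)\le k^{-1/20}D+\one\{J\ge1\}\Bigl(\frac{3\beta}k+27\beta^2k^{1/20}\Bigr).
\]
The last bracket is $O(k^{-31/20})$. The coefficients of $\Ex D$ that we subtract all tend to $0$, so the proposition follows.
\end{proof}

\subsection{Analysis of the Auction Phase}

For $i>K$, let $S_i$ be the set after auction $i$, and let $F_i$ be the event that $S_{i-1}\cap\OPT\ne\emptyset$. The next proposition supplies the term that is missing in Proposition~\ref{prop:price}, at a cost that is a vanishing fraction of the deviation.

\begin{proposition}\label{prop:auction}
We have
\[
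\Ex{\sum_{i=K+1}^kq^{k-i}\Bigl(m_i-\frac{\gap(S_{i-1})}k\Bigr)}\ge\frac{\Pr{F_{K+1}}}{100k^{3/2}}+\frac{\Pr{F_k}}{100k^2}-O(k^{-1/2})\,\Ex{D}.
\]
\end{proposition}

Let $\zeta=2|\hat v-1|$. Since $1-q^K\ge\frac12$, we have $\hat v\le2$ and, by Lemma~\ref{lem:D}(b),
\begin{equation}\label{eq:zeta}
\bigl|\tau_h(s)-\bigl(1-(s/h)^7\bigr)\bigr|\le\zeta\le4|Z|\le8D .
\end{equation}
Let $\sigma_i$ be the position at which auction $i$ accepts an item, or $\sigma_i=h$ if it accepts none. Define its overshoot $V_i$ and its \emph{credit} $G_i$ by
\[
V_i=v(S_{i-1})+km_i-\tau_h(\sigma_i),\qquad G_i=\tau_h(\sigma_i)-1+V_i/2 .
\]
As $\tau_h(h)=0$, we always have $V_i\ge0$ and $G_i\ge-1$. Furthermore,
\begin{equation}\label{eq:credit}
km_i-\gap(S_{i-1})=G_i+V_i/2 .
\end{equation}
We will measure losses by the function
\[
\chi(s)=\bigl(\min\{s^+,2s_0\}/\ell\bigr)^7 .
\]
It satisfies $\chi=O(k^{-7/2})$ and $\chi'=O(k^{-5/2})$. We will also use that, by submodularity, the average of $b_T(o)$ over $o\in\OPT$ is at least $1$ for every set $T$.

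\begin{lemma}\label{lem:auction}
Condition on a history before auction $i$ such that $T=S_{i-1}$ has $\gap(T)\ge\frac18$. Let $s^*=2s_0$ if $i=k-1$, and $s^*=s_0$ otherwise.
\begin{enumerate}
\item[(a)] $\Ex{G_i}\ge-17\zeta-\Ex{(\sigma_i/h)^7\,\one\{\sigma_i\le s^*\}}$.
\item[(b)] If $T\cap\OPT\neq\emptyset$, then $\Ex{G_i}\ge\frac1{40k}-33\zeta$.
\item[(c)] If $T\cap\OPT=\emptyset$ and $i\le k-2$, then $\Ex{G_i}\ge-18\zeta-O(k^{-5/2})\Pr{F_{i+1}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\sigma=\sigma_i$ and $a=|T\cap\OPT|$. No item of $\OPT\setminus T$ has been hit so far. The bids of these items sum to at least $(k-a)v(T)+k\gap(T)=k-a+a\gap(T)$. So \eqref{eq:zeta} gives
\begin{equation}\label{eq:H}
H(s):=\sum_{o\in\OPT\setminus T}\bigl(b_T(o)-\tau_h(s)\bigr)^+\ge\frac a8+(k-a)\Bigl(\frac sh\Bigr)^7-k\zeta .
\end{equation}
Call a position $s<\sigma$ \emph{free} if no witness condition applies at $s$. By Lemma~\ref{lem:hit}, $\Ex{V_i}\ge\Ex{\int_{\text{free}}H(s)\,ds}$. Therefore $\Ex{G_i}\ge\Ex{\Gamma}$ for
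\[
\Gamma=-\zeta-(\sigma/h)^7+\frac12\int_{\text{free}}H(s)\,ds .
\]

(a) If $\sigma\le s^*$, we drop the integral. If $\sigma>s^*$, all positions $s\in[\sigma-32/k,\sigma)$ are free and satisfy $s\ge\frac{19}{20}\sigma$, so that $(s/h)^7\ge\frac12(\sigma/h)^7$. At these positions, \eqref{eq:H} gives $H(s)\ge\frac k{16}(\sigma/h)^7-k\zeta$. They contribute at least $(\sigma/h)^7-16\zeta$ to $\Gamma$.

(b) Assume first that there are no refusals. If $(\sigma/h)^7\le-\frac1{32k}$, then $\Gamma\ge\frac1{32k}-\zeta$. Otherwise, the auction has passed all positions with $-\frac1{16k}\le(s/h)^7\le-\frac1{32k}$. They form an interval of length $\Omega(\ell k^{-1/7})$, which exceeds $32/k$. On this interval, $H\ge\frac1{16}-k\zeta$ because $a\ge1$. A subinterval of length $32/k$ contributes at least $\frac1k-16\zeta$ to $\Gamma$, and it is disjoint from the positions used in (a). Hence $\Gamma\ge\frac1k-33\zeta-O(k^{-7/2})$. In both cases, $\Gamma\ge\frac1{32k}-33\zeta$.

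Auction $k-1$ coincides with an auction without refusals unless its first coin shows heads. This coin is independent of the arrival times, and $G_i\ge-1$ always holds. So $\Ex{G_i}\ge\frac{1-\rho}{32k}-33\zeta-\rho$, which suffices.

(c) By (a), it is enough to bound the expectation of $\chi(\sigma)=\int_0^{\sigma^+}\chi'(s)\,ds$. By Lemma~\ref{lem:hit}, the expected time during which some item of $\OPT$ is eligible in this auction is at most $\Pr{F_{i+1}}$. These positions contribute $O(k^{-5/2})\Pr{F_{i+1}}$. Some item of $\OPT$ bids at least $1$, so all other positions have $(s/\ell)^7\le\zeta$. They contribute at most $\zeta$.
\end{proof}

A loss as in (c) is covered by (b) in the following auction. For the last auction, we need the witnesses instead.

\begin{lemma}\label{lem:last}
Condition on a history before auction $k-1$ such that $T=S_{k-2}$ is disjoint from $\OPT$ and $\gap(T)\ge\frac18$. Then
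\[
\Ex{qG_{k-1}+G_k\one\{\neg F_k\}}\ge-O(\zeta)-O(k^{-2})\Pr{F_k}-\Pr{\gap(S_{k-1})<\tfrac18}.
\]
\end{lemma}

\begin{proof}
Write $\sigma=\sigma_{k-1}$. Let $P=\Ex{((-\sigma)^+/\ell)^7}$ and $\chi_0(s)=(\min\{s^+,s_0\}/\epsilon)^7$. Note that $\chi_0\le\rho\chi$. Lemma~\ref{lem:auction}(a) and $G_k\ge-1$ give
\begin{align}
\Ex{G_{k-1}}&\ge-17\zeta+P-\Ex{\chi(\sigma)},\label{eq:G1}\\
\Ex{G_k\one\{\neg F_k\}}&\ge-17\zeta-\Ex{\chi_0(\sigma_k)\one\{\neg F_k\}}-\Pr{\gap(S_{k-1})<\tfrac18}.\label{eq:G2}
\end{align}

\emph{Step 1: The last auction loses little more than its rehearsal.} We claim that
\begin{equation}\label{eq:rehearsal}
\Ex{\chi_0(\sigma_k)\one\{\neg F_k\}}\le2\,\Ex{\chi(\sigma)}.
\end{equation}
Let $\sigma^{(a)}$ be the position of the $a$-th hit in auction $k-1$, or $\ell$ if there is no such hit. Condition on the history up to an $a$-th hit $x\notin\OPT$, but not on its coin. Suppose $\sigma^{(a)}<s_0$. In each of the last two windows, consider the first position $s\in(\sigma^{(a)},s_0]$ at which an item $j$ with $b_{T\cup\{x\}}(j)>\tau_\epsilon(s)$ arrives, or $s_0$ if there is none. By the second part of Lemma~\ref{lem:hit}, these two positions have the same distribution. If $x$ is refused, the one in window $k-1$ is a lower bound on $\sigma^{(a+1)}$. If $x$ is accepted, the one in window $k$ is an upper bound on $\min\{\sigma_k,s_0\}$.

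So the expectation of $\chi_0(\sigma_k)$ given acceptance is at most that of $\chi_0(\sigma^{(a+1)})$ given refusal. If $\sigma^{(a)}\ge s_0$, this holds trivially. Removing the conditioning, we get
\begin{align*}
&\Ex{\chi_0(\sigma_k)\,\one\{\text{hit $a$ is accepted and not in }\OPT\}}\\
&\qquad\le\frac{1-\rho}\rho\,\Ex{\chi_0(\sigma^{(a+1)})\,\one\{\text{hit $a$ is refused}\}}
\le\frac1\rho\,\Ex{\chi_0(\sigma)\,\one\{\text{exactly $a$ refusals}\}}.
\end{align*}
The second inequality holds because hit $a+1$, if it exists, is accepted with probability at least $1-\rho$. The sum over $a\ge1$ is at most $\Ex{\chi(\sigma)}$. If auction $k-1$ accepts nothing, then $\sigma=\ell$ and $\chi_0(\sigma_k)\le\chi(\sigma)$. This proves \eqref{eq:rehearsal}.

\emph{Step 2: Unequal bids create a surplus.} Let $\gamma=\min\{1,\max_{o\in\OPT}b_T(o)-1\}\in[0,1]$. The bids of the items of $\OPT$ are nonnegative and have average at least $1$. So all of them are at least $1-k\gamma$. We claim that
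\begin{equation}\label{eq:gamma}
\gamma\le4\zeta+16P+O(\sqrt k)\Pr{F_k}.
\end{equation}
Assume $\gamma>4\zeta$. Let $s_1<s_2$ be the positions at which $(s/\ell)^7$ equals $-\gamma/2$ and $-\gamma/4$. Then $s_2-s_1=\Omega(\ell\gamma^{1/7})=\Omega(\gamma/\sqrt k)$. If a hit occurs before $s_2$ with probability at least $\frac12$, then $\Pr{\sigma\le s_2}\ge\frac14$, and so $P\ge\gamma/16$. Otherwise, with probability at least $\frac12$, the highest bidder in $\OPT$ is eligible throughout $(s_1,s_2)$. Lemma~\ref{lem:hit} then gives $\Pr{F_k}\ge(s_2-s_1)/2$. This proves \eqref{eq:gamma}.

\emph{Step 3: Waiting finds items of $\OPT$.} As before, we split $\chi(\sigma)=\int_0^{\sigma^+}\chi'(s)\,ds$. The positions at which some item of $\OPT$ is eligible contribute $O(k^{-5/2})\Pr{F_k}$ in expectation. Consider any other position $s$. If there is no witness, then $(s/\ell)^7\le\zeta$. If there is a witness $x$, some $o\in\OPT$ has $b_{T\cup\{x\}}(o)\ge1$, and it also has $b_T(o)\ge1-k\gamma$. As $o$ is not eligible, we have $(s/\epsilon)^7\le\zeta$ or $(s/\ell)^7\le\zeta+k\gamma$. In either case, $(s/\ell)^7\le\zeta/\rho+k\gamma$. The probability that there ever is a witness is at most $\rho$. Hence
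\[
\Ex{\chi(\sigma)}\le O(k^{-5/2})\Pr{F_k}+2\zeta+\rho k\gamma\le O(k^{-2})\Pr{F_k}+3\zeta+16k^{-5/2}P,
\]
where we used \eqref{eq:gamma} and $\rho k\le k^{-5/2}$. We now add $q$ times \eqref{eq:G1} to \eqref{eq:G2} and insert \eqref{eq:rehearsal} and this bound. The coefficient of $P$ is at least $q-48k^{-5/2}\ge0$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:auction}]
Let $E$ be the event that $\gap(S_k)<\frac18$. An auction that starts with a gap below $\frac18$ implies $E$, and for it we use $G_i\ge-1$. Otherwise, we apply Lemma~\ref{lem:auction}(b) on $F_i$, and Lemma~\ref{lem:auction}(c) or Lemma~\ref{lem:last} on its complement. The events $F_{i+1}\setminus F_i$ for $i<k$ are disjoint and contained in $F_k$, and $q^{k-i}\ge\frac12$. Therefore
\[
\Ex{\sum_{i>K}q^{k-i}G_i}\ge\frac1{80k}\sum_{i>K}\Pr{F_i}-O(k^{-2})\Pr{F_k}-O(r)\bigl(\Ex{\zeta}+\Pr{E}\bigr).
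\]
We have $\sum_{i>K}\Pr{F_i}\ge(r-1)\Pr{F_{K+1}}+\Pr{F_k}$. So the first two terms on the right sum to at least $\bigl(\sqrt k\,\Pr{F_{K+1}}+\Pr{F_k}\bigr)/(100k)$.

It remains to bound $\Pr E$. All thresholds are at most $4$, so $V_i\ge km_i-4$. If $E$ occurs and $\gap(S_K)>\frac14$, then $\sum_{i>K}V_i\ge k/8-4r\ge k/10$. Together with Lemma~\ref{lem:D}(a), this gives $\one\{E\}\le12D+\frac{10}k\sum_{i>K}V_i$. Using \eqref{eq:zeta}, we get
\[
O(r)\bigl(\Ex{\zeta}+\Pr{E}\bigr)\le O(r)\Ex{D}+\Ex{\sum_{i>K}q^{k-i}V_i/2}.
\]
The proposition follows from \eqref{eq:credit} after division by $k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We now return to the actual algorithm. If there are few large items, the sample may miss them, but then the price stays low and a direct argument applies.

\begin{lemma}\label{lem:few}
If $R<\sqrt k$, then $\Ex{v(\ALG)}\ge0.8$.
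\end{lemma}

\begin{proof}
The initial price is at most $k^3$, and at most $R$ items are accepted at a price of $k^{-2}$ or more. If the price phase lasts until time $2\epsilon$, the price falls below $k^{-2}$ by then, because $k^3e^{\beta R-\beta k\epsilon/2}<k^{-2}$. Afterwards, it never exceeds $k^{-2}e^{\beta(R+1)}\le2k^{-2}$.

Let $M$ be the number of items whose singleton value exceeds $z$. If $M\ge\sqrt k$, the $r$ best singletons all miss the sample. This has probability at most $(1-\epsilon)^{\sqrt k}$. Whenever $|S|\ge k\int_\epsilon^t\lambda$, the price is at least $z$, and only these $M$ items can be accepted. Hence $|S|\le k\int_\epsilon^t\lambda+1+M$ at every time $t$ of the price phase. So if $M<\sqrt k$, the phase lasts beyond time $0.9$.

Let $O'$ be the set of items of $\OPT$ that arrive in $[2\epsilon,0.9]$. If $M<\sqrt k$, each of them is accepted or has marginal value at most $2k^{-2}$ on arrival. Then $v(\ALG)\ge v(O')-2/k$. By submodularity, $\Ex{v(O')}\ge0.9-2\epsilon$. Thus $\Ex{v(\ALG)}\ge0.9-2\epsilon-2/k-(1-\epsilon)^{\sqrt k}\ge0.8$.
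\end{proof}

If there are many large items, the algorithm almost always behaves like the ideal run. In the next lemma, $S_k$ and $F_k$ still refer to the ideal run.

\begin{lemma}\label{lem:coupling}
$\Ex{v(\ALG)}\ge\Ex{v(S_k)}-2(1-\epsilon/4)^R-\rho\Pr{F_k}$.
\end{lemma}

\begin{proof}
If $z\ge k^{-2}$, the initial price lies in $[k,k^3]$. It reaches $k$ at a time $\epsilon+\Delta$ with $\Delta=O(k^{-1/5}\log k)\le\epsilon/2$, and nothing is accepted before. If $z<k^{-2}$, put $\Delta=0$. Shift all arrival times in $(\epsilon,1-4\epsilon)$ by $-\Delta$, cyclically within this interval. Since $\Delta$ depends only on the arrivals in $[0,\epsilon]$, the new arrival times are again independent and uniform. We execute the ideal run on the new times, with the same coins.

Consider the following three events.
\begin{enumerate}
\item No large item arrives in $[0,\epsilon]$. This has probability $(1-\epsilon)^R$.
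\item The ideal run accepts nothing before time $3\epsilon/2$. Its price is then below $k^{-2}$ throughout $[5\epsilon/4,3\epsilon/2)$, so this has probability at most $(1-\epsilon/4)^R$.
\item The ideal run accepts an item of $\OPT$ in auction $k-1$ although the coin shows heads. This has probability at most $\rho\Pr{F_k}$.
\end{enumerate}
If none of them occurs, the actual price phase is the ideal one delayed by $\Delta$. Indeed, it has $t^*\le2\epsilon$, so the cutoff at $1-4\epsilon$ does not shorten it. The two auction phases are then identical, and $\ALG=S_k$. As all values lie in $[0,1]$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $1-q^k\le\frac34$, Lemma~\ref{lem:few} allows us to assume $R\ge\sqrt k$. By \eqref{eq:greedy}, the ideal run satisfies
\[
v(S_k)-(1-q^k)=q^rZ+\sum_{i>K}q^{k-i}\Bigl(m_i-\frac{\gap(S_{i-1})}k\Bigr).
\]
We apply Propositions~\ref{prop:price} and~\ref{prop:auction}. Recall that $F_{K+1}$ is the event $S_K\cap\OPT\ne\emptyset$. As $q^r\ge\frac12$ and $k^{-31/20}=o(k^{-3/2})$, we get
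\[
\Ex{v(S_k)}\ge1-q^k+\frac\epsilon{20}\Ex{D}+\frac{\Pr{F_k}}{100k^2}.
\]
Lemmas~\ref{lem:D}(d) and~\ref{lem:coupling} now give
\[
\Ex{v(\ALG)}\ge1-q^k+\Bigl(\frac{\epsilon}{40k^2R}-2\bigl(1-\tfrac\epsilon4\bigr)^R\Bigr)+\Bigl(\frac1{100k^2}-\rho\Bigr)\Pr{F_k}.
\]
The first bracket is nonnegative because $k^2R\le R^5$ and $R\ge\sqrt k$ is large. The second one is nonnegative because $\rho\le k^{-7/2}$.
\end{proof}

\section{Upper Bound}

The following bound shows that Theorem~\ref{thm:main} is optimal for each $k\ge k_0$. It is due to Abdi et al.~\cite{ABHM}, who attribute the underlying idea of hidden groups to Udwani and Wajc. To keep the paper self-contained, we prove it with a variant of their construction.

\begin{theorem}[\cite{ABHM}]\label{thm:upper}
For every $k\ge2$, no algorithm for the submodular secretary problem has a competitive ratio above $1-(1-\frac1k)^k$, even with unlimited computation.
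\end{theorem}

\begin{proof}
The items have uniformly random names and are partitioned into groups. There are $N_d$ groups of size $d$ for $d=1,\dots,k$, and $N_k=1$. Let
\[
v(S)=1-\prod_{\text{groups }G}\Bigl(1-\frac{|S\cap G|}k\Bigr).
\]
This is a coverage function. To see this, number the items within each group and let every group draw a uniform number from $\{1,\dots,k\}$ independently. Then $v(S)$ is the probability that $S$ contains a drawn item. The group of size $k$ has value $1$, whereas at most $k$ items from distinct groups have value at most $1-q^k$.

Fix $\eta>0$. For $d=k-1,\dots,1$, first choose a positive time so small that, with probability at least $1-\eta$, no item from a group of size more than $d$ arrives before it. Then choose $N_d$ so large that, with probability at least $1-\eta$, at least $\eta^{-1}\sum_{d'>d}N_{d'}$ groups of size $d$ arrive completely before this time. With probability at least $1-2k\eta$, the following then holds at all times and for all $d\ge1$: among the groups with exactly $d$ arrived items, at most an $\eta$-fraction is incomplete.

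What the algorithm can observe up to a given round is determined by the names seen so far and by the partition of the rounds according to groups. Condition on this information and on the set of arrived items. By symmetry, the group of the current item is uniform among the groups with the same number of arrived items. So the expected number of accepted items whose group is still incomplete after their arrival is at most $k(\eta+2k\eta)$. If there is no such item, the accepted items lie in distinct groups. Hence $\Ex{v(\ALG)}\le1-q^k+k(2k+1)\eta$, and $\eta$ can be arbitrarily small.
\end{proof}

\end{document}
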